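\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Self-dual Zollfrei conformal structures\\ far from the standard one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twistor space of a space-time oriented self-dual Zollfrei conformal
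structure is shown to be biholomorphic to $\CP^3$ if no exact 2-form is
positive on every $\alpha$-plane, and also if the Ricci tensor is positive
semi-definite. Closeness to the standard structure is not assumed. Under
either hypothesis we prove the rigidity of the non-simply-connected case
which LeBrun and Mason proposed. We also prove that a structure with a
self-dual symplectic form is determined, among all self-dual Zollfrei
structures, by its totally real $\RP^3\subset\CP^3$. On the way, the Zollfrei
condition is characterized by the existence of a fibration over $S^2$ with
definite fibers.
\end{abstract}

\section{Introduction}

An indefinite metric is called Zollfrei when its maximal null geodesics are
embedded circles. In \cite{LM2}, C.~LeBrun and L.~J.~Mason attached to each
space-time oriented self-dual Zollfrei conformal structure $(M,[g])$ of
signature $(++--)$ a compact complex threefold $Z$ with a totally real
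submanifold $P$. Near the standard structure on $S^2\times S^2$, this gives a
one-to-one correspondence between
\begin{itemize}
\item equivalence classes of such conformal structures, and
\item equivalence classes of totally real embeddings $\RP^3\to\CP^3$.
\end{itemize}
The pair $(Z,P)$ exists without any smallness assumption, and $Z$ is always
diffeomorphic to $\CP^3$. Away from the standard structure three questions
arise.
\begin{enumerate}
\item Is $Z$ biholomorphic to $\CP^3$?
\item Is the flat quadric $\mathbb M^{2,2}=(S^2\times S^2)/\Z_2$ the only
 self-dual Zollfrei manifold which is not simply connected?
\item Does $(Z,P)$ determine $(M,[g])$?
\end{enumerate}
The first is answered affirmatively in \cite{LM2} for deformations of the
standard structure and for scalar-flat indefinite K\"ahler metrics. The second
is put forward in the introduction of \cite{LM2} as an analogue of the
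Blaschke conjecture.

For Zoll projective structures on surfaces, the analogues of the first two
questions are settled in \cite{LM1} by the theory of compact complex surfaces,
and uniqueness theorems are proved by F.~Rochon \cite{R} and in \cite{LM3}.
Those arguments depend on the complex dimension being two. In our case there is
no a priori reason for $Z$ to be K\"ahler, or even to contain a compact curve.

F.~Nakata \cite{Nk} studied the structures which carry a singular foliation by
closed $\alpha$-surfaces, again near the standard one. He observed that a closed
$\alpha$-surface gives a complex surface $\CP^2\subset Z$. We start from this
observation and replace the $\alpha$-surface by an \emph{$\alpha$-cycle}, that
is, a closed current made of $\alpha$-planes in the sense of D.~Sullivan
\cite{Su}. Such currents exist for every structure near the standard one, and
for every structure with a closed $\alpha$-surface. They fail to exist exactly
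when an exact 2-form is positive on all $\alpha$-planes.

We answer the first two questions affirmatively whenever there is an
$\alpha$-cycle, and also whenever some metric in $[g]$ has positive
semi-definite Ricci tensor (Theorems \ref{thm:main} and \ref{thm:rigid}). We
answer the third when $M$ has a self-dual symplectic form, with no assumption
on the competing structure (Theorem \ref{thm:torelli}). We do not settle the
three questions without these hypotheses, and we do not determine which
totally real embeddings occur.

The method for the first question is to make $H^2$ of high powers of a line
bundle small, and then to apply the Riemann--Roch formula. This strategy is
familiar for Riemannian twistor spaces of positive type (cf.\ \cite{H,Po}),
where the vanishing comes from an elliptic equation on $M$. Here it comes from
holomorphic Morse inequalities \cite{D1,Bo}. We also need to know the sign of
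the class of an $\alpha$-cycle. For this we show that $M$ is always fibered by
spheres on which $g$ is definite, and this property turns out to characterize
the Zollfrei condition (Theorem \ref{thm:fibration}).

Section \ref{sec:twistor} reviews the twistor space and the results of complex
geometry which we use. Definite fibrations are treated in Section
\ref{sec:fibration}, and $\alpha$-cycles in Section \ref{sec:cycle}. The main
results are stated in Section \ref{sec:main} and proved in Sections
\ref{sec:proof} and \ref{sec:unique}. Appendix 1 derives the Zollfrei condition
from positivity of the Ricci tensor. Appendix 2 shows that the structures near
the standard one have self-dual symplectic forms.

Our conventions are those of \cite{LM2}. In particular, self-dual means
$W_-=0$, and a conformal factor may be negative. Manifolds are connected, and
metrics are $C^\infty$.

\section{Twistor space}\label{sec:twistor}

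Let $g$ be a neutral metric on an oriented four-manifold $M$. Locally
$TM=S^+\otimes S^-$ and $g=\epsilon^+\otimes\epsilon^-$, where $S^\pm$ are real
plane bundles with area forms $\epsilon^\pm$. The $\alpha$-planes are the planes
$a\otimes S^-$, and the $\beta$-planes are the planes $S^+\otimes b$. An
$\alpha$-plane meets a $\beta$-plane in a line, and distinct $\beta$-planes are
transverse. Surfaces tangent to such planes are called $\alpha$-surfaces and
$\beta$-surfaces, and they are totally geodesic. We always take
$\beta$-surfaces to be maximal. The self-dual 2-forms are the forms
$Q\otimes\epsilon^-$ with $Q$ symmetric. They are exactly the 2-forms which
vanish on all $\beta$-planes.

A space-time orientation orients the circles $\mathbb P(S^-)$. If $b_0,b_1$ is
an oriented frame of $S^-$, the points $[b_0+\zeta b_1]$ with
$\operatorname{Im}\zeta\ge0$ or $\zeta=\infty$ form a disk bundle
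$p:\cZ_+\to M$. We write $D_x=p^{-1}(x)$. The boundary $\cZ_\R$ is the bundle of
$\beta$-planes. An interior point $z$ defines the orthogonal complex structure
$J_z=1\otimes j$ whose $(0,1)$-space is $S^+\otimes(b_0+\zeta b_1)$. We use
three facts of linear algebra.
\begin{enumerate}
\item[(L1)] The $\alpha$-planes are the planes invariant under all $J_z$. The
 orientation which $J_z$ gives them is independent of $z$, and we always use it.
\item[(L2)] A plane on which $g$ is definite is invariant under exactly one
 $J_z$.
\item[(L3)] A complex structure $I=j\otimes1$ preserves every $\beta$-plane,
 and $g$ is definite on every other $I$-invariant plane.
\end{enumerate}

For a local section $a$ of $S^+$, let $m_a$ be the horizontal lift of
$a\otimes(b_0+\zeta b_1)$ to $\cZ_\R$. These vector fields span a rank 2
distribution $E$, and
\begin{equation}\label{eq:bracket}
 p_*[\del_\zeta,m_a]=a\otimes b_1 .
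\end{equation}
They are polynomial in $\zeta$, so they extend to $\cZ_+$. Together with
$\del_{\bar\zeta}$ they span the $(0,1)$-vectors of an almost complex structure
on the interior. When $g$ is self-dual, this structure and $E$ are both
integrable, and the leaves of $E$ are the lifted $\beta$-surfaces.

\begin{thm}[LeBrun--Mason \cite{LM2}]\label{thm:LM}
Let $(M,[g])$ be an oriented self-dual neutral conformal structure.
\begin{enumerate}
\item It is Zollfrei if and only if every leaf of $E$ is $S^2$ or $\RP^2$. In
 that case the $\beta$-surfaces are embedded.
\item If it is Zollfrei and space-time orientable, then $M$ is homeomorphic to
 $S^2\times S^2$, the $\beta$-surfaces are spheres, and any two of them meet in
 exactly two points. If it is Zollfrei and not space-time orientable, the
 $\beta$-surfaces are projective planes.
\item In the space-time oriented Zollfrei case, collapsing the leaves of $E$
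 defines a smooth map $\Psi:(\cZ_+,\cZ_\R)\to(Z,P)$. Here $Z$ is a complex
 manifold diffeomorphic to $\CP^3$ with the standard Chern classes, and
 $P\approx\RP^3$ is totally real. The map $\Psi$ is a biholomorphism from the
 interior onto $Z\setminus P$, and its restriction $q:\cZ_\R\to P$ is an
 $S^2$-bundle.
\end{enumerate}
\end{thm}

For the rest of this section we are in the situation of (3). We identify
$Z\setminus P$ with the interior of $\cZ_+$, and we define $h\in H^2(Z;\Z)$ by
$c_1(Z)=4h$, so that $h^3=1$.

\begin{lem}\label{lem:blowup}
For $y\in P$, the direction of $q_*\del_\zeta$ defines a diffeomorphism from
$q^{-1}(y)$ to the sphere of rays in $T_yP$. The map $\Psi$ identifies $\cZ_+$
with the oriented real blow-up of $Z$ along $P$.
\end{lem}
\begin{proof}
By (\ref{eq:bracket}), $T\cZ_\R$ is spanned by $E$, $\del_\zeta$ and
$[\del_\zeta,E]$. So the first map is a local diffeomorphism between
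two-spheres, hence a diffeomorphism. Since $\Psi$ is holomorphic on each $D_x$,
it sends the inward normal of $\del D_x$ to $i\,q_*\del_\zeta$, which is not
tangent to $P$. Thus $\Psi$ lifts to a smooth map into the blow-up which is
transverse to the boundary. By the first assertion the lift is a diffeomorphism
on the boundary, so it is a diffeomorphism.
\end{proof}

The next lemma is the neutral version of a well-known Riemannian formula
(cf.\ \cite{H,G2}). We write $s_g$ for the scalar curvature.

\begin{lem}\label{lem:curvature}
On $Z\setminus P$ the vertical tangent bundle has first Chern class
$c_1(p^*TM,J_z)$, so $c_1(Z)=2c_1(p^*TM,J_z)$ there. Each metric $g$ in the
conformal class defines a Hermitian metric on $K_Z^{-1}|_{Z\setminus P}$ which
tends to infinity at $P$. Its curvature form $\Theta$ satisfies
\begin{equation}\label{eq:curvature}
 \Theta(v,J_zv)=\Ric(v,v)+\Ric(J_zv,J_zv)-\frac{s_g}{3}\,g(v,v)
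\end{equation}
for every horizontal vector $v$ at $z$.
\end{lem}
\begin{proof}
Choose local $(1,0)$-forms $\theta=(\theta^1,\theta^2)$ with
$p^*g=|\theta^1|^2-|\theta^2|^2$. The Levi-Civita connection on $p^*TM$ has the
form $A+\tau C$, where $A$ takes values in $\mathfrak u(1,1)$,
$C(v^1,v^2)=(\bar v^2,\bar v^1)$, and $\tau$ is a complex 1-form. The form $\tau$
measures the covariant derivative of $J_z$. So it vanishes on horizontal
vectors, and $|\tau|^2$ is a constant multiple of the Poincar\'e metric on each
fiber. If $R$ denotes the curvature, the structure equations are
\[
 d\theta=-A\wedge\theta-\tau\wedge C\theta,\qquad
 p^*R=dA+A\wedge A+\tau\wedge\bar\tau+(d\tau+\tr A\wedge\tau)C .
\]
Integrability and the first equation show that $\tau$ has type $(1,0)$. Under a
change of frame $\tau$ is multiplied by the determinant, which proves the
assertion on Chern classes.

Put $\Upsilon=\tau\wedge\theta^1\wedge\theta^2$. By the structure equations,
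$d\Upsilon+2\tr A\wedge\Upsilon$ is a horizontal 4-form. Such a form has type
$(2,2)$, so it vanishes by integrability. Declare $\Upsilon$ to have length one.
Then the Chern connection of $K_Z^{-1}$ has connection form $2\tr A$, and
$\Theta=2i\,d\tr A$. For horizontal $v,w$ this gives
$\Theta(v,w)=\tr_\R(J_zR(v,w))$. The Weyl tensor does not contribute, because
$J_z$ is anti-self-dual and $W_-=0$. The remaining part of $R$ is the
Kulkarni--Nomizu product of $g$ with $\mathsf S=\frac12(\Ric-\frac16s_gg)$, and
it contributes $2\mathsf S(J_zv,w)-2\mathsf S(v,J_zw)$. This proves
(\ref{eq:curvature}).

Our metric on $K_Z^{-1}$ is the volume form which is the product of
$p^*\mathrm{vol}_g$ and the Poincar\'e area form, up to a constant. A smooth
volume form of $Z$ pulls back to a smooth form on the compact manifold $\cZ_+$.
So the ratio of the former to the latter tends to infinity at $P$.
\end{proof}

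We will recognize $\CP^3$ by the following criterion.

\begin{lem}\label{lem:criterion}
Let $\cL\to Z$ be a holomorphic line bundle such that $c_1(\cL)$ is a positive
multiple of $h$. If $\dim H^2(Z,\cL^k)=o(k^3)$, then $Z$ is biholomorphic to
$\CP^3$.
\end{lem}
\begin{proof}
The Riemann--Roch formula gives
\[
 \dim H^0(Z,\cL^k)\ge\chi(\cL^k)-\dim H^2(Z,\cL^k)
 =\tfrac16c_1(\cL)^3k^3+o(k^3).
\]
Hence $Z$ is Moishezon. By a theorem of J.~Koll\'ar and I.~Nakamura
\cite{K,Nm}, a Moishezon threefold homeomorphic to $\CP^3$ is biholomorphic
to it.
\end{proof}

A metric on a line bundle is written locally as $e^{-\varphi}$. We call
$\varphi$ its weight, and the curvature is $i\del\bar\del\varphi$. The metric has
analytic singularities if $\varphi=c\log\sum\chi_j|f_j|^2$ up to a smooth
function, with $c\ge0$ rational, $f_j$ holomorphic, and $\chi_j\ge0$ smooth
without common zeros. In the next theorem, $X$ need not be K\"ahler.

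\begin{thm}[Demailly \cite{D1,D2}, Bonavero \cite{Bo}]\label{thm:morse}
Let $\cL$ be a holomorphic line bundle on a compact complex threefold $X$ with
a Hermitian form $\gamma$.
\begin{enumerate}
\item Suppose $\cL$ has a singular metric whose curvature is a positive
 current. For every $\eps>0$ it has a metric with analytic singularities whose
 curvature is at least $-\eps\gamma$, and whose Lelong numbers are no larger
 than those of the given metric.
\item For a smooth metric, or a metric with analytic singularities, with weight
 $\varphi$ and curvature $\Theta$, we have
 \[
  \dim H^2(X,\cL^k\otimes\cI(k\varphi))\le
  \frac{k^3}{6}\int_{X(2)}\Bigl(\frac{\Theta}{2\pi}\Bigr)^3+o(k^3).
 \]
 Here $\cI$ is the multiplier ideal, and $X(2)$ is the set where $\varphi$ is
 smooth and $\Theta$ has one positive and two negative eigenvalues.
\end{enumerate}
\end{thm}

\section{Definite fibration}\label{sec:fibration}

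We first average the $\beta$-surfaces to get a symplectic form. A similar
averaging is used by B.~McKay \cite{McK} for smooth projective planes.

\begin{lem}\label{lem:crofton}
Let $(M,[g])$ be space-time oriented, self-dual and Zollfrei. For a 3-form
$\nu$ on $P$, let $\omega_\nu$ be the integral of $q^*\nu$ over the fibers of
$\cZ_\R\to M$. Then $\omega_\nu$ is closed, and $\omega_\nu=\epsilon^+\otimes Q$
with $Q$ symmetric. In particular $\omega_\nu$ vanishes on $\alpha$-planes. If
$\nu$ is a volume form, then $Q$ is definite.
\end{lem}
\begin{proof}
The form $\omega_\nu$ is closed because $\nu$ is closed. At the point
$[b]\in\cZ_\R$, the contraction of $q^*\nu$ with a vertical vector is a 2-form on
$TM$ whose kernel contains $S^+\otimes b$. So it equals
$f\,\epsilon^+\otimes\epsilon^-(b,\cdot)^2$ for some number $f$. If $\nu$ is a
volume form, then $f$ has no zero on the circle. Integration over the circle
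gives the assertions.
\end{proof}

\begin{thm}\label{thm:fibration}
A compact space-time oriented self-dual manifold $(M,g)$ is Zollfrei if and
only if there is a submersion $\varpi:M\to S^2$ such that $g$ is definite on
the fibers. In that case the fibers can be taken to be spheres.
\end{thm}
\begin{proof}
Suppose that $\varpi$ exists. A $\beta$-plane is transverse to a definite plane.
So $E$ is a flat Ehresmann connection for the proper submersion
$\varpi\circ p:\cZ_\R\to S^2$. Every leaf covers $S^2$ and is therefore a sphere.
By Theorem \ref{thm:LM}(1), $g$ is Zollfrei.

Conversely, suppose that $g$ is Zollfrei. Take a volume form $\nu$ on $P$, and
orient $M$ in this proof by the symplectic form $\omega=\omega_\nu$. Each
$\beta$-surface $S$ is an embedded symplectic sphere. Its normal bundle is
isomorphic to $T^*S$, so $S\cdot S=\pm2$. The class of $q^*\nu$ is a multiple of
the Poincar\'e dual of a leaf, so $[\omega]$ is a multiple of the Poincar\'e dual
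of $S$. Since $[\omega]^2>0$, we get $S\cdot S=2$.

By the theorems of M.~Gromov and D.~McDuff \cite{Gr,McD}, a closed symplectic
manifold which is homeomorphic to $S^2\times S^2$ and contains an embedded
symplectic sphere of positive square is symplectomorphic to a product of two
spheres. Let $A_1,A_2$ be the classes of the factors. Then $[S]=A_1+A_2$, and so
the factors have equal area. Under this condition Gromov \cite{Gr} proved that,
for every $\omega$-compatible almost complex structure $I$, the $I$-holomorphic
spheres in the class $A_1$ are the fibers of a smooth fibration
$\varpi:M\to S^2$.

Since $\omega=\epsilon^+\otimes Q$ with $Q$ definite, the compatible structures
of the form $j\otimes1$ make up a bundle of open disks over $M$. Take $I$ to be a
section of this bundle. By (L3) every $\beta$-surface is $I$-holomorphic. As
$A_1\cdot S=1$, positivity of intersections shows that no fiber of $\varpi$ is
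tangent to a $\beta$-surface. Every $\beta$-plane is tangent to a
$\beta$-surface, so no tangent plane of a fiber is a $\beta$-plane. By (L3), $g$
is definite on the fibers.
\end{proof}

For example, every self-dual neutral metric on $S^2\times S^2$ which is definite
on the spheres $S^2\times\{\mathrm{pt}\}$ is Zollfrei.

\section{$\alpha$-cycle}\label{sec:cycle}

In this section $(M,[g])$ is space-time oriented, self-dual and Zollfrei, and
$M$ is oriented by the structures $J_z$ for the purpose of integration. Using an
auxiliary Riemannian metric, we represent each $\alpha$-plane $\Pi$ by its
oriented unit bivector.

\begin{defn}
An \emph{$\alpha$-cycle} is a functional $T(\xi)=\int\xi(\Pi)\,d\mu(\Pi)$ on
2-forms which vanishes on exact forms, where $\mu$ is a nonzero finite positive
measure on the bundle of $\alpha$-planes.
\end{defn}

These are structure cycles in the sense of \cite{Su}. The functionals defined by
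probability measures form a compact convex set. Separating it from the subspace
of closed currents by the Hahn--Banach theorem gives Sullivan's alternative:
\begin{equation}\label{eq:sullivan}
\parbox{0.8\textwidth}{an $\alpha$-cycle exists if and only if no exact 2-form is
positive on every $\alpha$-plane.}
\end{equation}

\begin{exmp}\label{ex:cycle}
A compact immersed $\alpha$-surface is an $\alpha$-cycle. Next, let
$\eta=Q\otimes\epsilon^-$ be a self-dual symplectic form. Then $Q$ is definite,
since otherwise it would define a Lorentzian conformal structure on a
$\beta$-sphere. We always choose the sign of $\eta$ so that it is positive on
$\alpha$-planes. Then $\eta$ is a positive $(1,1)$-form for every $J_z$. Writing
$Q$ as an average of squares, we see that $\xi\mapsto\int_M\eta\wedge\xi$ is an
$\alpha$-cycle.
\end{exmp}

For an $\alpha$-cycle $T$ and a 4-form $\Xi$ on $Z$, put
$\widehat T(\Xi)=T(p_*\Psi^*\Xi)$, where $p_*$ is integration over the disks.

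\begin{lem}\label{lem:current}
$\widehat T$ is a closed positive $(1,1)$-current on $Z$, and its class is a
positive multiple of $h$.
\end{lem}
\begin{proof}
The number $\widehat T(\Xi)$ is an integral, with positive weight, of the values
of $\Xi$ on the 4-planes $(dp)^{-1}(\Pi)\subset T_zZ$ with $z\notin P$. By (L1)
these are complex planes with their complex orientation. So $\widehat T$ is a
positive $(1,1)$-current.

For a 3-form $\xi$ on $Z$, Stokes' formula on the disks gives
\[
 p_*\Psi^*d\xi=d(p_*\Psi^*\xi)\pm\omega_\nu,\qquad \nu=\xi|_P .
\]
The cycle $T$ vanishes on the first term by definition, and on the second by
Lemma \ref{lem:crofton}. Hence $\widehat T$ is closed, and $[\widehat T]=c\,h$
for some real number $c$.

Take a fibration $\varpi$ by spheres as in Theorem \ref{thm:fibration}. By (L2)
there is a section $s:M\to Z\setminus P$ such that the fibers of $\varpi$ are
complex curves for the corresponding almost complex structure $J$. A fiber
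$\Sigma$ has trivial normal bundle, so $c_1(TM,J)\cdot\Sigma=2$. By Lemma
\ref{lem:curvature}, $s^*h\cdot\Sigma=1$. On $Z\setminus P$ the current
$\widehat T$ is the pull-back of $T$, so $s^*[\widehat T]=[T]$. Orient $S^2$ by
$J$, and let $\sigma$ be an area form of total area one. Then
\[
 c=[T]\cdot\Sigma=T(\varpi^*\sigma).
\]
Every $\alpha$-plane is a $J$-complex line transverse to the fibers of $\varpi$.
So $\varpi^*\sigma$ is positive on it, and $c>0$.
\end{proof}

We next examine the divisors which $\widehat T$ can contain. The last step of the
proof uses Nakata's construction \cite[Section 7]{Nk}.

\begin{lem}\label{lem:divisor}
Suppose that the Lelong number of $\widehat T$ is at least $\delta>0$ along an
irreducible surface $H\subset Z$. Then $c_1(\cO(H))$ is a positive multiple of
$h$, and $\cO(H)|_H$ is ample.
\end{lem}
\begin{proof}
\emph{Step 1: $H$ is a union of disks.}
By Siu's theorem \cite{Si}, $\widehat T\ge\delta[H]$. On $Z\setminus P$ the
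$(2,2)$-form $p^*\mathrm{vol}_g$ is positive, and its product with $\widehat T$ is
zero. So it vanishes on the regular part of $H\setminus P$, which means that this
part is tangent to the disks. By the identity theorem, a disk through a regular
point of $H\setminus P$ lies in $H$. Taking the closure, we get
$H\setminus P=p^{-1}(Y)\setminus P$ for a closed set $Y\subset M$.

Thus $H\setminus P$ is locally diffeomorphic to the product of $Y$ and a disk. An
analytic set is regular wherever it is a smooth submanifold, so the singular set
of $H\setminus P$ is also a union of disks. This set has dimension at most one,
and its irreducible components are locally finite. Since $M$ is compact, it
consists of finitely many disks. So $Y$ is an embedded surface outside a finite
set $Y_0$. Its tangent planes are invariant under all $J_z$, hence they are
$\alpha$-planes.

\emph{Step 2: $Y$ is a compact immersed $\alpha$-surface.}
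Let $U$ be a convex normal neighborhood of $x_0\in Y_0$ containing no other point
of $Y_0$, and let $x\in Y\cap U\setminus\{x_0\}$. Since $Y$ is closed and
$Y\setminus Y_0$ is totally geodesic, a geodesic of $U$ which starts tangent to
$Y$ at $x$ stays in $Y$ as long as it avoids $x_0$. At most one such ray meets
$x_0$. Hence the union $\Delta$ of all these rays lies in $Y$. It is a closed
embedded surface in $U$, and it is an $\alpha$-surface by continuity. So
$p^{-1}(\Delta)\setminus P$ is an irreducible component of
$H\cap p^{-1}(U)\setminus P$.

By local finiteness, $Y$ is a finite union of such surfaces $\Delta$ near $x_0$.
Two of them with the same tangent plane at $x_0$ agree near $x_0$, because they
are totally geodesic. Therefore the tangent planes of the branches of $Y$ form a
compact embedded surface in the bundle of $\alpha$-planes. Let $\widetilde Y$ be a
component of it.

\emph{Step 3: $H$ is the image of $\CP^2$.}
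The surface $\widetilde Y$ is oriented and carries an induced torsion-free
connection. A null direction lies in a unique $\alpha$-plane, so the geodesics of
$\widetilde Y$ are embedded circles. Thus $\widetilde Y$ has a Zoll projective
structure. By \cite{LM1}, $\widetilde Y$ is a sphere, and its twistor space is
$\CP^2$; this direction of their correspondence needs no smallness assumption.
That twistor space is obtained from one half of
$\mathbb P(T\widetilde Y\otimes\C)$ by collapsing the lifted geodesics onto a
totally real surface $N$.

Send each complex tangent line $a\otimes(b_0+\zeta b_1)$ of $\widetilde Y$ to the
complex $\beta$-plane containing it. This map is holomorphic in the interior,
where the $(0,1)$-vectors of its domain are spanned by $m_a$ and
$\del_{\bar\zeta}$. It takes each lifted geodesic into a leaf of $E$. So it
induces a continuous map $f:\CP^2\to H$ which is holomorphic off $N$, and hence
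everywhere.

The metric $g$ identifies the normal bundle of $\widetilde Y$ with the conjugate
dual of $T\widetilde Y$. So $c_1(TM,J_z)$ has degree $4$ on $\widetilde Y$. By
Lemma \ref{lem:curvature}, on a section of the disk bundle
$\CP^2\setminus N\to\widetilde Y$ the class $c_1(\CP^2)$ has degree $4+2$, and
$f^*c_1(Z)$ has degree $8$. Both degrees are positive, so $f^*h$ is ample. Hence
$f$ is finite and onto $H$, and $H\cdot h^2>0$. Now
$c_1(\cO(H))=(H\cdot h^2)\,h$, so $f^*\cO(H)$ is ample. Ampleness descends along
finite surjections.
\end{proof}

\section{Global structure: main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(M,[g])$ be a space-time oriented self-dual Zollfrei conformal structure
which satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $M$ carries an $\alpha$-cycle, or equivalently, no exact 2-form is
 positive on every $\alpha$-plane;
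\item[\rm(b)] some metric in $[g]$ satisfies $\Ric(v,v)\ge0$ for all $v\in TM$.
\end{enumerate}
Then $Z$ is biholomorphic to $\CP^3$. Thus $M$ is a family of holomorphic disks
in $\CP^3$ with boundaries on a totally real $\RP^3$.
\end{thm}

The standard metric satisfies both conditions. Its Ricci tensor is the
Riemannian product metric of $S^2\times S^2$.

\begin{thm}\label{thm:rigid}
Let $(M,[g])$ be an oriented self-dual Zollfrei conformal structure which is not
simply connected. If its space-time oriented double cover satisfies {\rm(a)} or
{\rm(b)}, then $(M,[g])$ is conformally equivalent to the flat quadric
$\mathbb M^{2,2}$.
\end{thm}

\begin{thm}\label{thm:torelli}
Let $(M,[g])$ and $(M',[g'])$ be space-time oriented self-dual Zollfrei conformal
structures, and suppose that $M$ has a self-dual symplectic form. Then every
biholomorphism $(Z',P')\to(Z,P)$ is induced by a conformal diffeomorphism
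$M'\to M$.
\end{thm}

By Example \ref{ex:cycle} and Theorems \ref{thm:main} and \ref{thm:torelli}, the
twistor construction is an injection from the equivalence classes of structures
admitting a self-dual symplectic form to the equivalence classes of totally real
embeddings $\RP^3\to\CP^3$. By Appendix 2 it extends the local correspondence of
\cite{LM2}. In particular, an embedding close to the standard one cannot also
arise from a distant conformal structure.

Combining Theorems \ref{thm:main} and \ref{thm:rigid} with Appendix 1, we get a
statement in which the Zollfrei condition is not assumed.

\begin{cor}
Let $(M,g)$ be a compact oriented self-dual neutral manifold with complete null
geodesics and positive definite Ricci tensor. Then $g$ is Zollfrei. Either $M$
is simply connected and its twistor space is $\CP^3$, or $(M,[g])$ is the flat
quadric $\mathbb M^{2,2}$.
\end{cor}

\section{Proof of the main theorem}\label{sec:proof}

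\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(a)}]
Let $T$ be an $\alpha$-cycle. By \cite{Si}, for each $\delta>0$ the set where the
Lelong number of $\widehat T$ is at least $\delta$ is analytic.

Suppose first that one of these sets contains an irreducible surface $H$. In the
exact sequence
\[
 H^2(Z,\cO((k-1)H))\to H^2(Z,\cO(kH))\to H^2(H,\cO(kH)|_H)
\]
the last group vanishes for large $k$ by Lemma \ref{lem:divisor}. So
$\dim H^2(Z,\cO(kH))$ is bounded, and Lemma \ref{lem:criterion} applies to
$\cO(H)$.

Suppose now that all these sets have dimension at most one. By Lemma
\ref{lem:current} we can scale $T$ so that $[\widehat T]=2\pi h$. A closed
positive $(1,1)$-current in this class is the curvature of a singular metric on a
holomorphic line bundle $\cL$ with $c_1(\cL)=h$. By \cite{G1} there is a Hermitian
form $\gamma$ on $Z$ with $\del\bar\del(\gamma^2)=0$.

For $0<\eps<1$, take the weight $\varphi_\eps$ given by Theorem
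\ref{thm:morse}(1), with curvature $\Theta_\eps\ge-\eps\gamma$. Its singular set
is analytic, and the Lelong number of $\widehat T$ is positive on it. So it has
dimension at most one. The sheaf $\cO/\cI(k\varphi_\eps)$ is supported there, and
therefore
\begin{equation}\label{eq:onto}
 H^2(Z,\cL^k\otimes\cI(k\varphi_\eps))\to H^2(Z,\cL^k)
 \quad\text{is surjective.}
\end{equation}
At a point of $Z(2)$, the eigenvalues of $\Theta_\eps$ with respect to $\gamma$
satisfy $-\eps\le\lambda_1,\lambda_2<0<\lambda_3$. Hence
\[
 \Theta_\eps^3=\lambda_1\lambda_2\lambda_3\,\gamma^3
 \le\eps^2\lambda_3\,\gamma^3
 \le3\eps^2(\Theta_\eps+\eps\gamma)\wedge\gamma^2 .
\]
The current $\Theta_\eps+\eps\gamma$ is positive, and $\Theta_\eps-\widehat T$ is
$\del\bar\del$-exact. By the choice of $\gamma$ we obtain
\[
 \int_{Z(2)}\Theta_\eps^3\le
 3\eps^2\Bigl(\widehat T(\gamma^2)+\int_Z\gamma^3\Bigr).
\]
Theorem \ref{thm:morse}(2) and (\ref{eq:onto}) now bound
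$\limsup k^{-3}\dim H^2(Z,\cL^k)$ by a fixed multiple of $\eps^2$. Letting
$\eps\to0$, we can apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(b)}]
We first check that the Hermitian form (\ref{eq:curvature}) is semi-positive. Put
$r(v)=\Ric(v,v)+\Ric(J_zv,J_zv)$. If $r$ is positive definite, it can be
diagonalized simultaneously with $g$ in a complex basis $e_+,e_-$ with
$g(e_\pm,e_\pm)=\pm1$. Put $r_\pm=r(e_\pm)$. Then $s_g=r_+-r_-$, and the form
(\ref{eq:curvature}) is diagonal with the positive entries
\[
 \frac{2r_++r_-}{3},\qquad\frac{r_++2r_-}{3}.
\]
The semi-definite case follows by continuity.

Let $\psi$ be the weight of the metric of Lemma \ref{lem:curvature}. Since $P$ is
totally real, the square of the distance from $P$ is strictly plurisubharmonic
near $P$. So $K_Z^{-1}$ has a smooth metric on $Z$, with weight $\psi_0$, whose
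curvature is positive on a neighborhood $U$ of $P$. The difference $\psi-\psi_0$
is a function on $Z\setminus P$ which tends to $-\infty$ at $P$. Subtracting a
constant from $\psi_0$, we may assume that $\psi-\psi_0>1$ outside $U$.

Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\le-1$ and
$\chi(t)=t$ for $t\ge1$. Then $\psi_0+\chi(\psi-\psi_0)$ is the weight of a smooth
metric on all of $Z$. Its curvature is
\[
 \chi'\,i\del\bar\del\psi+(1-\chi')\,i\del\bar\del\psi_0
 +\chi''\,i\del(\psi-\psi_0)\wedge\bar\del(\psi-\psi_0).
\]
This form is positive near $P$. At every other point it is semi-positive on the
horizontal space, which has complex dimension two. So $Z(2)$ is empty, and
$\dim H^2(Z,K_Z^{-k})=o(k^3)$ by Theorem \ref{thm:morse}(2). Lemma
\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Theorem \ref{thm:LM}, $M$ is not space-time orientable. Let $\widetilde M$ be
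the double cover, $\kappa$ its deck transformation, and $(Z,P)$ its twistor
space. By Theorem \ref{thm:main}, $Z=\CP^3$.

The map $\kappa$ exchanges the two halves of the bundle of complex $\beta$-planes.
Composing it with complex conjugation on the fibers, we get an involution of
$\cZ_+$ which is anti-holomorphic in the interior. It preserves each leaf of $E$,
because the $\beta$-surfaces of $M$ are projective planes. So it descends to a
continuous involution of $\CP^3$ which fixes $P$ pointwise. This involution is
anti-holomorphic off $P$, hence everywhere. An anti-holomorphic involution of
$\CP^3$ with a fixed point is conjugate to the standard one. Thus we may assume
that $P=\RP^3$.

By excision and the Thom isomorphism,
$H_2(\CP^3,\RP^3)\cong H_2(\cZ_+,\cZ_\R)\cong\Z$, and each $\Psi(D_x)$ is a
generator. Half of a real line is also a generator. The Fubini--Study form
vanishes on $\RP^3$, so these holomorphic disks have the same area. The Schwarz
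reflection therefore completes $\Psi(D_x)$ to a curve of degree one, and
$\Psi(D_x)$ is half of a real line.

Both families of disks fiber $\CP^3\setminus\RP^3$, so they coincide. This gives a
diffeomorphism from $\widetilde M$ to the Grassmannian of oriented real lines. It
preserves $\beta$-surfaces, hence null cones, so it is conformal. It carries
$\kappa$ to the reversal of orientation, whose quotient is $\mathbb M^{2,2}$.
\end{proof}

\section{Uniqueness of the disks}\label{sec:unique}

Let $\eta$ be a self-dual symplectic form on $M$, with the sign fixed in Example
\ref{ex:cycle}. On $Z\setminus P$ the form $p^*\eta$ is semi-positive, and its
kernel is the vertical line. We will show that it has integral zero on each disk
of the second structure. The estimate is a version of Weierstrass' argument with
a field of extremals.

Since $H^2(P;\R)=0$, a class in $H^2(\cZ_\R;\R)$ is determined by its value on a
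leaf. The form $p^*\eta$ vanishes on the leaves, so $p^*\eta|_{\cZ_\R}=d\lambda$
for some 1-form $\lambda$. This form is closed on the leaves, which are spheres.
After subtracting the differential of a function we may assume that
$\lambda|_E=0$. Then $\lambda(V)$ depends only on $q_*V$ and on the base point of
$V$. So each $u\in T_yP$ defines a function $\lambda_u$ on the sphere $q^{-1}(y)$.

\begin{lem}\label{lem:minimum}
For $u\ne0$, the minimum of $\lambda_u$ is attained at the point where
$q_*\del_\zeta$ is a positive multiple of $u$.
\end{lem}
\begin{proof}
Extend $u$ to a vector field on $P$, and lift it to a local vector field $V$ on
$\cZ_\R$. Then $[m_a,V]\in E$, so
\[
 m_a\lambda_u=d\lambda(m_a,V)=p^*\eta(m_a,V).
\]
The $\beta$-planes are Lagrangian for $\eta$. Hence a point is critical if and
only if $V\in E\oplus\R\del_\zeta$ there. By Lemma \ref{lem:blowup} there are
exactly two critical points, and they must be the minimum and the maximum.

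At the point in the statement, we may scale $u$ and choose the lift so that
$V=\del_\zeta$ at this point. We have
$m_a\lambda_u=p^*\eta(m_a,V-\del_\zeta)$ everywhere. Differentiating once more and
using (\ref{eq:bracket}), we get at this point
\[
 m_a m_a\lambda_u=p^*\eta(m_a,[m_a,V-\del_\zeta])
 =\eta(a\otimes b_0,\,a\otimes b_1)>0
\]
for $a\neq0$. So this point is the minimum.
\end{proof}

Let $c$ be an embedded oriented loop in $P$. By Lemma \ref{lem:blowup} it has a
unique lift $\tilde c$ to $\cZ_\R$ along which $q_*\del_\zeta$ is a positive
multiple of $\dot c$. Note that $\int_{\del D_x}\lambda$ does not depend on $x$,
because $d\lambda$ is pulled back from $M$.

\begin{lem}\label{lem:calibration}
If $c$ is not contractible, then
$\int_{\tilde c}\lambda\le\int_{\del D_x}\lambda$.
\end{lem}
\begin{proof}
Take $y\in c$, and let $S$ be the corresponding $\beta$-surface. Cut the circle
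bundle $\cZ_\R|_S$ along its section $q^{-1}(y)$. The result is
$W\cong S^2\times[0,1]$, where the intervals are the oriented circles $\del D_x$
with $x\in S$. Since $\eta|_S=0$, we have $\lambda|_W=dG$ for a function $G$. This
function is constant on each end of $W$, and the difference of the two values is
$\int_{\del D_x}\lambda$.

Every other $\beta$-surface meets $S$ transversely in two points. So $q$ maps the
interior of $W$ onto $P\setminus\{y\}$ as a double covering. When each end is
collapsed to a point, it becomes the universal covering $S^3\to P$. Hence
$c\setminus\{y\}$ has a lift $\hat c$ which runs from the end $0$ to the end $1$.
By Lemma \ref{lem:minimum},
\[
 \int_{\tilde c}\lambda\le\int_{\hat c}\lambda=\int_{\del D_x}\lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
By Lemma \ref{lem:blowup}, the biholomorphism lifts to a diffeomorphism
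$\cZ'_+\to\cZ_+$. Let $D'$ be the image of a fiber of $\cZ'_+$. Its boundary is
$\tilde c$, where $c=q(\del D')$. The loop $c$ is embedded, because the
$\beta$-surfaces of $M'$ are embedded.

We claim that $[D']=[D_x]$ in $H_2(\cZ_+,\cZ_\R)\cong\Z$. A section of either disk
bundle, oriented by its almost complex structure, generates
$H_4(Z\setminus P)\cong\Z$. By Lemma \ref{lem:curvature}, the value of $c_1(Z)^2$
on it is $4c_1^2=32$, since $c_1^2=8$ for every almost complex structure on a
manifold homeomorphic to $S^2\times S^2$. So the two sections are homologous. Each
disk meets the section of its own bundle with intersection number $+1$, and the
claim follows. The boundary map $H_2(Z,P)\to H_1(P)=\Z_2$ is onto, so $c$ is not
contractible.

The pair $(p^*\eta,\lambda)$ defines a class in $H^2(\cZ_+,\cZ_\R;\R)$. Evaluating
it on $D'$ and on $D_x$, and using Lemma \ref{lem:calibration}, we get
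\[
 \int_{D'}p^*\eta=\int_{\tilde c}\lambda-\int_{\del D_x}\lambda\le0 .
\]
Since $D'$ is holomorphic, the integrand is non-negative. So it vanishes, $D'$ is
everywhere vertical, and $D'$ is a fiber of $p$. The two disk fibrations therefore
coincide. The induced diffeomorphism $M'\to M$ preserves $\beta$-surfaces, so it is
conformal.
\end{proof}

\section{Appendix 1: positive Ricci tensor}

\begin{prop}
Let $(M,g)$ be a compact oriented self-dual neutral manifold with complete null
geodesics. If $\Ric(v,v)>0$ for every nonzero null vector $v$, then $g$ is
Zollfrei.
\end{prop}
\begin{proof}
Let $\widetilde S$ be the universal cover of a leaf of $E$. By
\cite[Section 3]{LM2}, there is a local diffeomorphism
$\mathrm{dev}:\widetilde S\to S^2$ which maps geodesics into great circles. Along
a geodesic $x(t)$ it is given by the ratio of two solutions of the Jacobi equation
of $\widetilde S$. The Weyl tensor vanishes on anti-self-dual bivectors, so this
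equation is
\begin{equation}\label{eq:jacobi}
 \ddot f+\tfrac12\Ric(\dot x,\dot x)f=0 .
\end{equation}

The solution with $f(t_0)=1$ and $\dot f(t_0)=0$ is strictly concave while it is
positive. By completeness it has a zero on each side of $t_0$. These zeros depend
continuously on the initial vector, and the space of null directions is compact.
So the segment between them has uniformly bounded length for an auxiliary
Riemannian metric. Each half of a maximal null geodesic has infinite length, so it
contains infinitely many disjoint segments of this kind. By Sturm's separation
theorem, every solution of (\ref{eq:jacobi}) has infinitely many zeros in both
directions. Thus every geodesic of $\widetilde S$ runs around its great circle
infinitely often.

Fix $x\in\widetilde S$. We can now lift to $\widetilde S$ every closed half great
circle starting at $\mathrm{dev}(x)$. The end points of the lifts vary continuously
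in the discrete set $\mathrm{dev}^{-1}(-\mathrm{dev}(x))$, so they coincide. Hence
$\mathrm{dev}$ has a continuous section. Its image is open and closed, so
$\widetilde S\cong S^2$. Theorem \ref{thm:LM}(1) now applies.
\end{proof}

\section{Appendix 2: structures near the standard one}

The following construction is the Ward transform of a line bundle, adapted to
disks.

\begin{prop}
If $P\subset\CP^3$ is sufficiently $C^\infty$-close to $\RP^3$, the conformal
structure which corresponds to it in \cite{LM2} has a self-dual symplectic form.
\end{prop}
\begin{proof}
Restrict the Fubini--Study metric of $\cO(1)$ to $P$. By solving the Dirichlet
problem on each disk, extend it to a metric on $\Psi^*\cO(1)$ which is flat along
the disks. Over a small open set of $M$, choose a smooth unit section $e$ which is
holomorphic on each disk, and write $\bar\del_{m_a}e=f_ae$. Since $m_a$ commutes
with $\del_{\bar\zeta}$, the coefficient $f_a$ is holomorphic in $\zeta$. Like
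$m_a$, it has at most a simple pole at $\zeta=\infty$.

For real $\zeta$, the vector $m_a$ is real and tangent to a fiber of $q$, and the
metric is pulled back from $P$. So $f_a$ is purely imaginary there. By reflection,
$f_a$ is a polynomial of degree at most one with imaginary coefficients. This means
that $f_a=iB(p_*m_a)$ for a real 1-form $B$ on the open set of $M$. Thus the Chern
connection has connection form $i\,p^*B$, and its curvature is $p^*\eta$ for a
globally defined closed form $\eta$ on $M$. This form has type $(1,1)$ for every
$J_z$, so it is self-dual.

For $P=\RP^3$, the form $\eta$ is $SO(4)$-invariant and its cohomology class is
nonzero. So it is symplectic. The disks of \cite{LM2} depend continuously on $P$,
together with their derivatives, and hence so does $\eta$. Therefore $\eta$ is
symplectic for all nearby $P$.
\end{proof}

\end{document}
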